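\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Kato square root problem for Dunkl operators\\ and the Dunkl harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Kato square root problem in the Dunkl setting. When bounded measurable accretive coefficients, with no symmetry, are inserted in the Dunkl Laplacian or in the Dunkl harmonic oscillator, the Riesz transforms remain bounded on $L^2(\R^d,d\mu_\kappa)$. This holds for every root system, with a bound independent of the multiplicity $\kappa\ge0$. It follows from a functional calculus for perturbed first order Dunkl systems, which also yields $L^p$ estimates and the solvability of boundary value problems with $L^2$ data.
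\end{abstract}

\section{Introduction.}

Nowak and Stempak \cite{NS} defined Riesz transforms for the Dunkl harmonic oscillator, and Amri \cite{Am} proved their $L^p$ boundedness for all reflection groups. Later work has produced dimension-free estimates for Dunkl Riesz transforms \cite{He,DW,Mu} and estimates for general potentials \cite{AH,HM}. In all these papers the underlying operator is self-adjoint, and the $L^2$ bound is the easy step. For an operator with rough complex coefficients, the $L^2$ bound is the Kato square root problem. For ordinary derivatives it was solved in \cite{CMM} on the line and in \cite{AHLMT} in all dimensions. Our purpose is to solve it for Dunkl operators.

Let $R\subset\R^d$ be a reduced root system with $|\alpha|^2=2$ for $\alpha\in R$. Let $R_+$ be a positive subsystem, $\sigma_\alpha$ the reflections and $G$ the group they generate. For a $G$-invariant function $\kappa:R\to[0,\infty)$, the Dunkl operators \cite{Du} are
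\[
T_jf=\partial_jf+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\,q_\alpha f,\qquad
q_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}}.
\]
We put
\[
d\mu_\kappa=w_\kappa\,dx,\qquad w_\kappa(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2\kappa(\alpha)},\qquad N=d+2\sum_{\alpha\in R_+}\kappa(\alpha),
\]
and write $\|\cdot\|$ for the $L^2$ norm. Fix $\varepsilon\in\{0,1\}$. Let $X$ be the closure in $L^2(\mu_\kappa)$ of
\[
Xf=(T_1f,\dots,T_df,\ \varepsilon x_1f,\dots,\varepsilon x_df),\qquad f\in C_c^\infty(\R^d),
\]
and let $W$ be its domain. Then $H=X^*X=-\Delta_\kappa+\varepsilon|x|^2$ is the Dunkl Laplacian (up to sign) if $\varepsilon=0$, and the Dunkl harmonic oscillator if $\varepsilon=1$.

A measurable complex matrix function $B$ on $\R^d$ is called \emph{accretive} if, for some $0<\lambda\le\Lambda$,
\[
\re\ip{B(x)\xi}{\xi}\ge\lambda|\xi|^2,\qquad |B(x)\xi|\le\Lambda|\xi|\qquad\text{for all $\xi$ and almost all $x$.}
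\]
No relation between $B(x)$ and $B(gx)$, $g\in G$, is assumed. A \emph{Dunkl system} is the self-adjoint closure in $L^2(\mu_\kappa;\C^m)$ of
\[
D=\sum_{j=1}^d\big(iM_jT_j+\varepsilon M_j'x_j\big),
\]
where $M_j,M_j'$ are constant Hermitian matrices of norm at most $1$. It is \emph{coercive}, with constant $K$, if every $u\in\Dom(D)\cap\overline{\Ran(D)}$ has its components in $W$ and satisfies $\|Xu\|\le K\|Du\|$. The central estimate is the following.

\begin{thm}\label{th1}
Let $D$ be a coercive Dunkl system and let $B$ be accretive. Then
\begin{equation}\label{QE}
\int_0^\infty\big\|tDB\big(1+t^2(DB)^2\big)^{-1}u\big\|^2\,\frac{dt}{t}\le C\|u\|^2,\qquad u\in L^2(\mu_\kappa;\C^m).
\end{equation}
The operators $DB$ and $BD$ have a bounded holomorphic functional calculus, which depends holomorphically on $B$. In particular $\|\sgn(BD)\|\le C$. The constant $C$ depends only on $d,R,m,K,\lambda,\Lambda$.
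\end{thm}

For example, take $d=1$, $\varepsilon=0$, $D=-iT_1$ and $B=(1+ib')^{-1}$ with $b$ real and Lipschitz. Then $\sgn(BD)$ is the Dunkl analogue of the Cauchy integral on the graph of $b$, and the case $\kappa=0$ is the theorem of \cite{CMM}. From Theorem \ref{th1} we derive our main result.

\begin{thm}\label{th2}
Let $A$ be an accretive $2d\times2d$ matrix function and let $L=X^*AX$.
\begin{itemize}
\item[(i)] $\Dom(\sqrt L)=W$ and
\[
C^{-1}\|Xf\|\le\|\sqrt Lf\|\le C\|Xf\|,\qquad f\in W,
\]
where $C$ depends only on $d,R,\lambda,\Lambda$, and not on $\kappa$.
\item[(ii)] The Riesz transform $XL^{-1/2}$ is bounded on $L^p(\mu_\kappa)$ for $\max\big(1,\frac{2N}{N+2}\big)<p\le2$.
\end{itemize}
\end{thm}

For $\varepsilon=1$ this bounds the operators $(T_j\pm x_j)L^{-1/2}$, which for $A=I$ are the transforms of \cite{NS,Am}. The full range $1<p<\infty$ cannot be expected for general $A$. Already for $\kappa=0$, $\varepsilon=0$ and $d\ge3$, the exponent $2N/(N+2)$ cannot be lowered independently of $A$ \cite{HMM}. We do not treat $p>2$. An application to boundary value problems is given in Corollary \ref{bvp}.

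The closest earlier results known to us concern local differential operators: the Kato problem with $A_2$ weights \cite{CR}, on doubling spaces \cite{Ban}, and with potentials \cite{Bai}. In the Dunkl setting, Calder\'on-type commutators are studied in \cite{HLLSW}. Three difficulties separate our problem from the local theory. The $T_j$ do not obey the Leibniz rule, so the resolvent couples each point with its mirror images. The weight $w_\kappa$ is not in $A_2$ once some $\kappa(\alpha)\ge\frac12$. Finally, the doubling constant of $\mu_\kappa$ is unbounded in $\kappa$.

The scheme of the proof (principal part, test functions, stopping time) is that of \cite{AHLMT}, in the first order form of \cite{AKM,AAM1}. Restricting to cubes that are small relative to a potential is an idea used in \cite{Bai}. The three difficulties are handled by Lemmas \ref{hardy}, \ref{off} and \ref{poin}. Decay in two distances, as in Lemma \ref{off}, is known for the Dunkl heat kernel \cite{DH}.

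Throughout, $C$ and $c$ are positive constants which may change from line to line. They do not depend on $\kappa$, except in the proof of Theorem \ref{th2}(ii).

\section{Background and outline of the proof.}

For the facts on Dunkl operators recalled here, see \cite{Du,Ro}. The $T_j$ are antisymmetric in $L^2(\mu_\kappa)$, and
\begin{equation}\label{leib}
T_j(\eta f)=\eta\,T_jf+f\,\partial_j\eta+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\,(q_\alpha\eta)\,f\circ\sigma_\alpha .
\end{equation}
The explicit formula for $\Delta_\kappa$ and an integration by parts give, for $f\in C_c^\infty$,
\begin{equation}\label{energy}
\sum_{j=1}^d\|T_jf\|^2=\|\nabla f\|^2+\sum_{\alpha\in R_+}\kappa(\alpha)\|q_\alpha f\|^2 .
\end{equation}
The generalized Hermite functions $h_n$ form an orthonormal basis of eigenfunctions of the oscillator, with eigenvalues $2|n|+N$. The operators $T_j\pm x_j$ shift the eigenvalue by $\mp2$. Hence, if the components of $u$ are finite combinations of the $h_n$, then $\|D^ru\|\le C_u^r\sqrt{r!}$ for $r\geq1$. By Nelson's theorem on analytic vectors, $D$ is essentially self-adjoint on the Schwartz space, and therefore on $C_c^\infty$.

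Put $d_G(x,y)=\min_{g\in G}|gx-y|$. This equals $|x-y|$ when $x$ and $y$ lie in the same closed Weyl chamber. Euclidean balls satisfy
\begin{equation}\label{vol}
\mu_\kappa(B(x,r))\approx r^d\prod_{\alpha\in R_+}\big(|\ip{\alpha}{x}|+r\big)^{2\kappa(\alpha)},
\end{equation}
uniformly for bounded $\kappa$. If $\Omega$ is a bounded convex subset of a chamber and $f$ is Lipschitz on $\Omega$, then
\begin{equation}\label{convex}
\int_\Omega\int_\Omega|f(x)-f(y)|^2d\mu_\kappa(x)d\mu_\kappa(y)\le2^N(\operatorname{diam}\Omega)^2\mu_\kappa(\Omega)\int_\Omega|\nabla f|^2d\mu_\kappa .
\end{equation}
To see this, integrate $\nabla f$ along $z=(1-s)x+sy$. By symmetry only $s\le\frac12$ is needed. There $w_\kappa(x)\le2^{N-d}w_\kappa(z)$, and we change variables from $x$ to $z$.

We use the following operator theory \cite{ADM,AKM,AAM1}. If $D$ is self-adjoint and $B$ is accretive, then $DB$ is bisectorial of some angle $\omega<\pi/2$, and
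\[
L^2=\ker(DB)\oplus\overline{\Ran(D)}.
\]
The angle and all bounds depend only on $\lambda,\Lambda$. In particular the operators
\[
J_t=(1+itDB)^{-1},\qquad \Theta_t=tDB\,J_tJ_{-t}=\frac{1}{2i}(J_{-t}-J_t),\qquad t\in\R,
\]
are uniformly bounded. McIntosh's theorem states that if a bisectorial operator $Z$ and its adjoint both satisfy \eqref{QE} in place of $DB$, then $\|\psi(Z)\|\le C\|\psi\|_\infty$ for all bounded holomorphic $\psi$ on a fixed larger open bisector. Here $\psi(Z)=0$ on $\ker Z$. Moreover, in that case
\begin{equation}\label{mcin}
\Dom\big(\sqrt{Z^2}\big)=\Dom(Z),\qquad \big\|\sqrt{Z^2}\,u\big\|\approx\|Zu\| .
\end{equation}
The constants depend only on the angles, the resolvent bounds and the constants in \eqref{QE}.

Theorem \ref{th2} rests on the following system.

\begin{prop}\label{block}
The operator $D=\begin{pmatrix}0&X^*\\X&0\end{pmatrix}$ is a Dunkl system with $m=1+2d$. It is coercive with $K=\sqrt3$.
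\end{prop}

\begin{proof}
It is self-adjoint and has the required form on $C_c^\infty$. Let $(f,F)\in\Dom(D)\cap\overline{\Ran(D)}$. By the polar decomposition of $X$, we have $F=XH^{-1/2}g$ with $g\in W$ and $X^*F=H^{1/2}g$. It suffices to show that $\|H^{1/2}F\|^2\le3\|H^{1/2}g\|^2$.

If $\varepsilon=0$, the Dunkl transform gives $\|H^{1/2}F\|=\|H^{1/2}g\|$. If $\varepsilon=1$, write $g=\sum g_l$ with $Hg_l=(2l+N)g_l$. Up to a constant unitary matrix, the components of $F$ are $2^{-1/2}(T_j\pm x_j)H^{-1/2}g$. Hence
\[
\|H^{1/2}F\|^2\le\sum_l(2l+N+2)\|g_l\|^2\le3\|H^{1/2}g\|^2.\qedhere
\]
\end{proof}

Call a root \emph{heavy} if $\kappa(\alpha)\ge1$, and \emph{light} otherwise. Sums and products over heavy or light roots are taken in $R_+$. Put
\[
h(x)=\prod_{\alpha\ \rm heavy}|\ip{\alpha}{x}|^{\kappa(\alpha)},\qquad Y=\frac{\nabla h}{h}=\sum_{\alpha\ \rm heavy}\frac{\kappa(\alpha)\,\alpha}{\ip{\alpha}{x}} .
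\]
For $G$-invariant functions $a,b$ on $R$ one has
\[
\sum_{\alpha\ne\beta\in R_+}\frac{a(\alpha)b(\beta)\ip{\alpha}{\beta}}{\ip{\alpha}{x}\ip{\beta}{x}}=0,
\]
because the product of this sum with $\prod_{\alpha\in R_+}\ip{\alpha}{x}$ is an alternating polynomial of degree less than $|R_+|$. Consequently
\begin{equation}\label{Y}
|Y|^2=\sum_{\alpha\ \rm heavy}\frac{2\kappa(\alpha)^2}{\ip{\alpha}{x}^2},\qquad
\frac{\operatorname{div}(w_\kappa Y)}{w_\kappa}=\sum_{\alpha\ \rm heavy}\frac{4\kappa(\alpha)^2-2\kappa(\alpha)}{\ip{\alpha}{x}^2}\ge|Y|^2 .
\end{equation}
The next inequalities are the source of the uniformity in $\kappa$.

\begin{lemma}\label{hardy}
For $f\in C_c^\infty(\R^d)$,
\[
\|\nabla f\|+\|fY\|+\varepsilon\|(1+|x|)f\|+\sum_{\alpha\in R_+}\|q_\alpha f\|\le C\|Xf\| .
\]
\end{lemma}

\begin{proof}
The first term is controlled by \eqref{energy}. For the third, use $H\ge N\ge1$ when $\varepsilon=1$. The field $w_\kappa Y$ is in $W^{1,1}_{\rm loc}$ and $w_\kappa|Y|^2$ is locally bounded. So \eqref{Y} and an integration by parts give $\|fY\|^2\le2\|fY\|\,\|\nabla f\|$.

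Let $c_0=1/(4|R_+|)$. If $\kappa(\alpha)\ge c_0$, then \eqref{energy} controls $q_\alpha f$. Suppose that $\kappa(\alpha)<c_0$, and put $F=f-f\circ\sigma_\alpha$. Factor $w_\kappa=w_1w_2$, where $w_1$ contains the roots with $\kappa<c_0$. Write $x=y+s\alpha$ with $y\perp\alpha$. For almost every $y$, let $(-a(y),a(y))$ be the largest interval about $s=0$ on which $w_2(y+s\alpha)\ne0$.

\emph{The region $|s|<a(y)$.} On each line, $w_1$ is a multiple of $\prod|s-s_i|^{b_i}$ with $b_i\ge0$ and $\sum b_i\le\frac12$. By H\"older's inequality it is an $A_2$ weight with a uniform constant. Since $F=0$ at $s=0$, the weighted maximal theorem gives
\[
\int_0^b|F|^2s^{-2}w_1\,ds\le C\int_0^b|\partial_sF|^2w_1\,ds\qquad\text{for all }b>0 .
\]
The function $w_2$ is even in $s$ and log-concave on $(-a(y),a(y))$, hence nonincreasing on $(0,a(y))$. It is therefore a superposition of indicators of intervals $(0,b)$ there, and the same inequality holds on $(0,a(y))$ with the weight $w_\kappa$. By symmetry, the norm of $q_\alpha f$ on this region is at most $C\|\nabla f\|$.

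\emph{The region $|s|\ge a(y)$.} Here there is a root $\beta\neq\pm\alpha$ with $\kappa(\beta)\ge c_0$ and $|\ip{\beta}{x}|\le2|\ip{\alpha}{x}|$. So it suffices to bound $F/(|\ip{\alpha}{x}|+|\ip{\beta}{x}|)$ for each such $\beta$ on each chamber.

Use the simple roots of the chamber as coordinates $z_i>0$, completed by coordinates on $R^\perp$. Let $S$ be the set of simple roots occurring in $\alpha$ or $\beta$, and put $r=\sum_{i\in S}z_i$. Then $|S|\ge2$ and $r\approx|\ip{\alpha}{x}|+|\ip{\beta}{x}|$. The field $Z=r^{-2}\sum_{i\in S}z_i\,\partial/\partial z_i$ is tangent to the walls and $|Z|\le C/r$. Every factor of $w_\kappa$ is nondecreasing in each $z_i$, and the factor of $\beta$ is homogeneous in $(z_i)_{i\in S}$. Hence
\[
\operatorname{div}(w_\kappa Z)\ge\big(|S|-2+2\kappa(\beta)\big)r^{-2}w_\kappa\ge2c_0r^{-2}w_\kappa .
\]
Since $r^{-2}w_\kappa$ is locally integrable, we may integrate by parts with no contribution from $r=0$. This gives $\|F/r\|^2\le C\|F/r\|\,\|\nabla F\|$ on the chamber.
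\end{proof}

To prove \eqref{QE}, we first remove the heavy roots from the measure, so that they act as a potential. We then approximate $\Theta_t$ by a matrix function times a dyadic average, at the scales where this potential is small. Finally we show that the matrix function defines a Carleson measure.

\subsection{Proof of Theorem \ref{th1}}

Let $d\nu=h^{-2}d\mu_\kappa$. This is the Dunkl measure of a multiplicity with values in $[0,1)$, so it satisfies \eqref{vol} and \eqref{convex} with uniform constants. The map $f\mapsto hf$ is unitary from $L^2(\mu_\kappa)$ onto $L^2(\nu)$ and commutes with $B$. In this subsection we transport all operators and spaces to $L^2(\nu)$ and keep their names. Thus $\mathcal C=hC_c^\infty$ is a core for $X$ and $D$, formula \eqref{leib} is unchanged, and
\begin{equation}\label{gauge}
T_jv=\partial_jv+\sum_{\alpha\ \rm light}\kappa(\alpha)\alpha_j\,q_\alpha v-\sum_{\alpha\ \rm heavy}\kappa(\alpha)\alpha_j\frac{v\circ\sigma_\alpha}{\ip{\alpha}{x}} .
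\end{equation}

Let $\rho(x)$ be the minimum of the numbers $|\ip{\alpha}{x}|/(\sqrt2\kappa(\alpha))$ for $\alpha$ heavy, together with $(1+|x|)^{-1}$ if $\varepsilon=1$. If there are no such numbers, put $\rho=\infty$. Then $\rho$ is $G$-invariant and $\rho(y)\le\rho(x)+d_G(x,y)$. Lemma \ref{hardy} and \eqref{Y} give
\begin{equation}\label{E}
\|\mathcal Ev\|\le C\|Xv\|\quad(v\in\mathcal C),\qquad\text{where}\quad \mathcal Ev=|\nabla v|+\sum_{\alpha\in R_+}|q_\alpha v|+\frac{|v|}{\rho}.
\end{equation}

\begin{lemma}\label{cut}
Let $\eta$ be bounded and Lipschitz. Then $\eta$ preserves $\Dom(D)$, and $[D,\eta]$ is bounded and commutes with multiplication by bounded $G$-invariant functions. Moreover:
\begin{itemize}
\item[(i)] If $\eta$ is $G$-invariant, $[D,\eta]$ is multiplication by a matrix of norm at most $C|\nabla\eta|$.
\item[(ii)] Suppose that $\eta\in C_c^\infty$, $0\le\eta\le1$, $|\nabla\eta|\le C/s$, and $\rho\ge s$ on $\supp\eta$. Then $\|[D,\eta]\|\le C/s$. For each unit vector $\xi\in\C^m$ we have $\eta\xi\in\mathcal C$ and
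\[
|D(\eta\xi)|+|X(\eta\xi)|\le Cs^{-1}\mathbf 1_{G\cdot\supp\eta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $|q_\alpha\eta|\le\sqrt2\|\nabla\eta\|_\infty$. So the first assertions and (i) follow from \eqref{leib}, for smooth $\eta$ by closure and in general by mollification. For (ii), use \eqref{leib} and \eqref{gauge}. The same bound on $q_\alpha\eta$ handles the light roots. On $G\cdot\supp\eta$ we have $\varepsilon|x|\le1/s$, and $\kappa(\alpha)/|\ip{\alpha}{x}|\le1/s$ for heavy $\alpha$.
\end{proof}

For $t>0$ let $\Delta_t$ be the family of dyadic cubes $Q$ of $\R^d$ whose side satisfies $\ell(Q)/2<t\le\ell(Q)$. We write $u_Q$ for the $\nu$-mean of $u$ on $Q$, and $V(x,t)=\nu(B(x,t))$. Since $G$ is finite and $\nu$ is invariant and doubling, for each $a>0$ we have
\begin{equation}\label{sum}
\sum_{Q\in\Delta_t}\sup_{y\in Q}e^{-a\,d_G(x,y)/t}\le C_a,\qquad \int e^{-a\,d_G(x,y)/t}d\nu(y)\le C_aV(x,t).
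\end{equation}

\begin{lemma}\label{off}
There is $c>0$ such that, with
\[
\theta_t(x,y)=\min\Big(1,\frac{t}{|x-y|}+\frac{t}{\rho(x)}\Big),\qquad k_t(x,y)=e^{-c\,d_G(x,y)/t}\,\theta_t(x,y)^2,
\]
we have, for all $Q\in\Delta_t$ and $u\in L^2$,
\begin{equation}\label{offd}
\int_Q|\Theta_tu|^2d\nu\le C\int_{\R^d}\Big(\inf_{x\in Q}k_t(x,y)\Big)|u(y)|^2d\nu(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q,Q'\in\Delta_t$, $x\in Q$ and $y\in Q'$. We claim that
\begin{equation}\label{QQ}
\|\mathbf 1_QJ_{\pm t}\mathbf 1_{Q'}\|\le Ce^{-c\,d_G(x,y)/t}\,\theta_t(x,y).
\end{equation}
Put $\varphi=-\frac ct\min\big(d_G(\cdot,Q),d_G(Q',Q)\big)$. By Lemma \ref{cut}(i), $e^\varphi De^{-\varphi}-D$ has norm at most $Cc/t$. For small $c$, a Neumann series gives
\begin{equation}\label{conj}
\|e^\varphi J_{\pm t}e^{-\varphi}\|\le C .
\end{equation}
We have $\varphi=0$ on $Q$ and $\varphi=-c\,d_G(Q,Q')/t$ on $Q'$. This proves \eqref{QQ} without the factor $\theta_t$.

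Let $s=\frac14\min(|x-y|,\rho(x))$. If $s<2\sqrt d\,\ell(Q)$, then $\theta_t(x,y)$ is bounded below and we are done. Otherwise choose $\eta$ as in Lemma \ref{cut}(ii), equal to $1$ on $B(x,s)$ and supported in $B(x,2s)$. Then $\eta=1$ on $Q$ and $\eta=0$ on $Q'$, so
\[
\mathbf 1_QJ_{\pm t}\mathbf 1_{Q'}=\mathbf 1_Q[\eta,J_{\pm t}]\mathbf 1_{Q'}=\pm it\,\mathbf 1_QJ_{\pm t}[D,\eta]BJ_{\pm t}\mathbf 1_{Q'} .
\]
The operator $[D,\eta]B$ has norm at most $C/s$. Although it is not local, it commutes with $e^\varphi$. Applying \eqref{conj} to both resolvents, we keep the exponential factor and gain $t/s$. This proves \eqref{QQ}.

Now write $\Theta_tu=\sum_{Q'}\Theta_t(\mathbf 1_{Q'}u)$, and use the Cauchy--Schwarz inequality and \eqref{sum}.
\end{proof}

The last series converges in $L^2(Q)$ also for bounded $u$. This extends $\Theta_t$ and \eqref{offd} to $L^2+L^\infty$. Define the matrix function $\Gamma_t$ by $\Gamma_t(x)\xi=(\Theta_t\xi)(x)$ for constant $\xi\in\C^m$. By \eqref{sum},
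\begin{equation}\label{gam}
\int_Q|\Gamma_t|^2d\nu\le C\nu(Q),\qquad Q\in\Delta_t .
\end{equation}

The decay $t/|x-y|$ between mirror images is slow. The next lemma shows that it is enough, because it matches the difference quotients $q_\alpha$.

\begin{lemma}\label{poin}
For $v\in\mathcal C$,
\[
\int_{\R^d}\int_{\R^d}k_t(x,y)|v(x)-v(y)|^2\,\frac{d\nu(y)\,d\nu(x)}{V(x,t)}\le Ct^2\|\mathcal Ev\|^2 .
\]
\end{lemma}

\begin{proof}
We first show that, for $x$ off the walls and $g\in G$,
\begin{equation}\label{gallery}
|v(x)-v(gx)|\le C|x-gx|\sum_{g'\in G}\sum_{\alpha\in R_+}|q_\alpha v(g'x)| .
\end{equation}
Let $g\neq1$ and $r=2|x-gx|$. The ball $B(x,r)$ stays connected when the pairwise intersections of the walls are removed. Hence the chambers of $x$ and $gx$ are joined by a chain of at most $|G|$ adjacent chambers, all meeting this ball. Let $x_i$ be the point of $G\cdot x$ in the $i$-th chamber, and $p_i$ a point of that chamber in the ball. Then $|x_i-p_i|=d_G(x,p_i)<r$, so $|x_i-x|<2r$. Two consecutive points differ by a reflection $\sigma_\alpha$, with $\sqrt2\,|\ip{\alpha}{x_i}|=|x_i-x_{i+1}|<4r$. Summing along the chain gives \eqref{gallery}.

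For $x,y$ off the walls, choose $g$ such that $gx$ lies in the chamber of $y$. Then $|gx-y|=d_G(x,y)$ and $|x-gx|\le2|x-y|$. By \eqref{gallery} and the invariance of $\rho$,
\[
\theta_t(x,y)\,|v(x)-v(gx)|\le Ct\sum_{g'\in G}\mathcal Ev(g'x).
\]
By \eqref{sum}, the difference $v(x)-v(gx)$ therefore contributes at most $Ct^2\|\mathcal Ev\|^2$.

After a change of variables, the contribution of $v(gx)-v(y)$ is at most $|G|$ times the sum, over the chambers $\Omega$, of
\begin{equation}\label{same}
\int_\Omega\int_\Omega e^{-c|x-y|/t}|v(x)-v(y)|^2\,\frac{d\nu(y)\,d\nu(x)}{V(x,t)} .
\end{equation}
Let $r=2^jt$ with $j\ge0$, and tile $\R^d$ by cubes $P$ of side $r$. For $x\in P$ we have $\nu(3P)\le C2^{jn}V(x,t)$, where $n=d+2|R_+|$. Applying \eqref{convex} for $\nu$ on each $3P\cap\Omega$, we get
\[
\iint_{x,y\in\Omega,\ |x-y|<r}|v(x)-v(y)|^2\,\frac{d\nu(y)\,d\nu(x)}{V(x,t)}\le C2^{j(n+2)}t^2\int_\Omega|\nabla v|^2d\nu .
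\]
Summing in $j$ against the exponential bounds \eqref{same} by $Ct^2\|\nabla v\|^2$.
\end{proof}

Call a dyadic cube $Q$ \emph{good} if $\rho\ge2\ell(Q)$ on $Q$. Dyadic subcubes of good cubes are good. Put
\[
S_tu=\sum_{Q\in\Delta_t,\ Q\ \rm good}u_Q\mathbf 1_Q .
\]
By \eqref{gam}, $\|\Gamma_tS_tu\|\le C\|S_tu\|\le C\|u\|$.

\begin{lemma}\label{princ}
If the components of $v$ are in $W$, then $\|(\Theta_t-\Gamma_tS_t)v\|\le Ct\|Xv\|$.
\end{lemma}

\begin{proof}
By density we may take $v\in\mathcal C$. On a good cube $Q\in\Delta_t$, the function to be estimated is $\Theta_t(v-v_Q)$. By \eqref{offd} and Jensen's inequality,
\[
\int_Q|\Theta_t(v-v_Q)|^2d\nu\le\frac{C}{\nu(Q)}\int_Q\int_{\R^d}k_t(x,y)|v(x)-v(y)|^2d\nu(y)\,d\nu(x).
\]
Since $\nu(Q)\approx V(x,t)$ for $x\in Q$, Lemma \ref{poin} bounds the sum over the good cubes.

If $Q$ is not good, pick $x_Q\in Q$ with $\rho(x_Q)<4t$. Then $\rho(y)\le4t+d_G(x_Q,y)$ for all $y$, and \eqref{offd} gives
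\[
\int_Q|\Theta_tv|^2d\nu\le Ct^2\int_{\R^d}e^{-c\,d_G(x_Q,y)/2t}\,\frac{|v(y)|^2}{\rho(y)^2}\,d\nu(y).
\]
We sum over these cubes by \eqref{sum}, and conclude with \eqref{E}.
\end{proof}

\begin{lemma}\label{mean}
If $Q$ is good, $u\in\Dom(D)$ and $0<\tau\le1$, then
\[
\nu(Q)^{1/2}\,|(Du)_Q|\le\frac{C}{\tau\ell(Q)}\|u\|_{L^2(G\cdot Q)}+C\tau^{1/2}\|Du\|_{L^2(Q)} .
\]
In particular $\|S_tDu\|\le C(\tau t)^{-1}\|u\|+C\tau^{1/2}\|Du\|$.
\end{lemma}

\begin{proof}
Take $\eta$ as in Lemma \ref{cut}(ii) with $s=\tau\ell(Q)$, supported in $Q$ and equal to $1$ at the points of $Q$ farther than $s$ from $\partial Q$. By \eqref{vol}, the density of $\nu$ on $Q$ is at most $C\nu(Q)/|Q|$. Hence $\nu(Q\cap\{\eta\ne1\})\le C\tau\nu(Q)$. For a unit vector $\xi$,
\[
\int_Q\ip{Du}{\xi}\,d\nu=\int\ip{u}{D(\eta\xi)}\,d\nu+\int_Q(1-\eta)\ip{Du}{\xi}\,d\nu .
\]
The first claim follows by the Cauchy--Schwarz inequality. The second follows because the sets $G\cdot Q$, $Q\in\Delta_t$, overlap at most $|G|$ times.
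\end{proof}

\begin{prop}\label{approx}
For $u\in\overline{\Ran(D)}$,
\[
\int_0^\infty\|(\Theta_t-\Gamma_tS_t)u\|^2\,\frac{dt}{t}\le C\|u\|^2 .
\]
\end{prop}

\begin{proof}
With $P_t=(1+t^2D^2)^{-1}$, write
\[
(\Theta_t-\Gamma_tS_t)u=\Theta_t(1-P_t)u+(\Theta_t-\Gamma_tS_t)P_tu-\Gamma_tS_t(1-P_t)u .
\]
The first term equals $(1-J_tJ_{-t})B^{-1}\,tDP_tu$, so its norm is at most $C\|tDP_tu\|$. The second has the same bound, by Lemma \ref{princ} and coercivity. By the spectral theorem, $\int_0^\infty\|tDP_tu\|^2\frac{dt}t\le\|u\|^2$.

For the third term write $u=\sum_{j\in\mathbb Z}u_j$, where $u_j=\mathbf 1_{[2^j,2^{j+1})}(|D|)u$. If $2^jt\le1$, then $\|(1-P_t)u_j\|\le4(2^jt)^2\|u_j\|$. If $2^jt>1$, write $(1-P_t)u_j=Dv$ with $\|v\|\le2^{-j}\|u_j\|$, and apply Lemma \ref{mean} with $\tau=(2^jt)^{-2/3}$. In both cases
\[
\|S_t(1-P_t)u_j\|\le C\min\big((2^jt)^2,(2^jt)^{-1/3}\big)\|u_j\| .
\]
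Schur's test now gives $\int_0^\infty\|S_t(1-P_t)u\|^2\frac{dt}t\le C\sum_j\|u_j\|^2$.
\end{proof}

\begin{prop}\label{carl}
For every good cube $Q$,
\[
\int_0^{\ell(Q)}\int_Q|\Gamma_t|^2\,d\nu\,\frac{dt}{t}\le C\nu(Q).
\]
\end{prop}

\begin{proof}
\emph{Test functions.} Let $\ell=\ell(Q)$ and let $\xi\in\C^m$ be a unit vector. Take $\eta$ as in Lemma \ref{cut}(ii) with $s=\ell$, equal to $1$ on $Q$ and supported within distance $\ell$ of $Q$. For $0<\delta<1$ put $f=J_{\delta\ell}(\eta\xi)$. Then
\begin{equation}\label{test}
\|f\|\le C_0\nu(Q)^{1/2},\qquad f-\eta\xi=-i\delta\ell\,DBf\in\Ran(D),
\end{equation}
where $C_0\ge1$ is independent of $\delta$. Lemma \ref{mean}, with $u=\delta\ell Bf$ and $\tau=\delta^{2/3}$, gives $|f_Q-\xi|\le C\delta^{1/3}$. We fix $\delta$, independently of $Q$ and $\xi$, so that $\re\ip{f_Q}{\xi}\ge\frac12$.

By \eqref{test}, $\|\Theta_tf\|\le Ct\|DBf\|\le C(t/\ell)\nu(Q)^{1/2}$. By Lemmas \ref{cut} and \ref{princ}, the same bound holds for $\|(\Theta_t-\Gamma_tS_t)(\eta\xi)\|$. Applying Proposition \ref{approx} to $f-\eta\xi$, we obtain
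\begin{equation}\label{tb}
\int_0^\ell\|\Gamma_tS_tf\|^2\,\frac{dt}{t}\le C\nu(Q).
\end{equation}

\emph{Stopping time.} Put $M=8C_0^2$. Let $Q_i$ be the maximal dyadic subcubes $P$ of $Q$ such that $|f|_P>M$ or $\re\ip{f_P}{\xi}<\frac14$. Let $U$ be the union of those $Q_i$ with $|f|_{Q_i}>M$, and let $E=Q\setminus\bigcup Q_i$. Then $\nu(U)\le C_0^2M^{-2}\nu(Q)$, and
\begin{align*}
\tfrac12\nu(Q)\le\re\int_Q\ip f\xi\,d\nu&\le\tfrac14\nu(Q)+C_0\nu(Q)^{1/2}\big(\nu(U)^{1/2}+\nu(E)^{1/2}\big)\\
&\le\tfrac38\nu(Q)+C_0\nu(Q)^{1/2}\nu(E)^{1/2}.
\end{align*}
Hence $\sum\nu(Q_i)\le(1-b)\nu(Q)$ with $b=(8C_0)^{-2}$. Write $\widehat P=P\times(0,\ell(P)]$. All dyadic subcubes of $Q$ are good, so
\begin{equation}\label{saw}
|S_tf(x)|\le M,\qquad\re\ip{S_tf(x)}{\xi}\ge\tfrac14\qquad\text{for }(x,t)\in\widehat Q\setminus\textstyle\bigcup\widehat Q_i .
\end{equation}

\emph{Conclusion.} Fix a coordinate vector $e$ of $\C^m$ and put $z(x,t)=\Gamma_t(x)^*e$. Let $\pi_\xi$ be the restriction of the measure $|z|^2d\nu\,dt/t$ to the set where $z\ne0$ and $\big|z/|z|-\xi\big|\le1/(8M)$. Finitely many such sets cover $\{z\neq0\}$, and their number depends only on $m$ and $M$. So it suffices to estimate $\pi_\xi(\widehat Q)$.

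At a point of this set where \eqref{saw} holds, $|\Gamma_tS_tf|\ge|\ip{S_tf}{z}|\ge|z|/8$. Thus \eqref{tb} gives
\[
\pi_\xi\big(\widehat Q\setminus\textstyle\bigcup\widehat Q_i\big)\le C\nu(Q)
\]
for every good $Q$. Fix a good cube $Q_0$ and $t_0>0$. Let $a$ be the supremum of $\pi_\xi(\widehat Q\cap\{t>t_0\})/\nu(Q)$ over the dyadic cubes $Q\subset Q_0$. It is finite by \eqref{gam}, and we have shown that $a\le C+(1-b)a$. Hence $a\le C/b$, and we let $t_0\to0$.
\end{proof}

We can now finish the proof of Theorem \ref{th1}. Put $a_Q=\int_{\ell(Q)/2}^{\ell(Q)}\int_Q|\Gamma_t|^2d\nu\frac{dt}t$ if $Q$ is good, and $a_Q=0$ otherwise. Applying Proposition \ref{carl} to the maximal good subcubes of any dyadic cube $P$ gives $\sum_{Q\subset P}a_Q\le C\nu(P)$. By the dyadic Carleson embedding theorem,
\[
\int_0^\infty\|\Gamma_tS_tu\|^2\,\frac{dt}t\le\sum_Qa_Q|u_Q|^2\le C\|u\|^2 .
\]
With Proposition \ref{approx}, this proves \eqref{QE} on $\overline{\Ran(D)}$. It then holds on all of $L^2$, since $\Theta_t$ vanishes on $\ker(DB)$.

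The operator $BD$ is similar to $DB$, and $(DB)^*=B^*D$ is similar to $DB^*$. So McIntosh's theorem applies to $DB$ and $BD$. Finally, the resolvents are holomorphic in $B$, and $\psi(DB)$ is a strong limit of Cauchy integrals of resolvents which are bounded locally uniformly in $B$. Hence $\psi(DB)$ is holomorphic in $B$, and so is $\psi(BD)=B\psi(DB)B^{-1}$. \qed

\subsection{Proof of Theorem \ref{th2}}

We return to $L^2(\mu_\kappa)$.

(i) Take $D$ from Proposition \ref{block} and $B=\operatorname{diag}(1,A)$. Then
\[
BD=\begin{pmatrix}0&X^*\\AX&0\end{pmatrix},\qquad (BD)^2=\begin{pmatrix}L&0\\0&AXX^*\end{pmatrix}.
\]
By Theorem \ref{th1} we may apply \eqref{mcin} to $Z=BD$ and $u=(f,0)$. This gives $\Dom(\sqrt L)=W$ and $\|\sqrt Lf\|\approx\|AXf\|\approx\|Xf\|$.

(ii) We follow the extrapolation method of \cite{BK,Au}. Identify a function $f$ on $\R^d$ with the vector $(f\circ g)_{g\in G}$ on a closed chamber. By \eqref{vol} the chamber is a doubling space with exponent $N$. Its balls correspond to the sets $O=O(x,r)=\{y:d_G(x,y)<r\}$. Put $O_1=O(x,4r)$, and $O_j=O(x,2^{j+1}r)\setminus O(x,2^jr)$ for $j\ge2$.

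We use the following criterion \cite{BK,AM}, for $1\le p<2$. Let $\mathcal R$ be bounded on $L^2$. Suppose that there are linear operators $A_r$ such that, for all $f\in L^2$ supported in $O$,
\begin{align}
\|A_rf\|_{L^2(O_j)}&\le b_j\,\mu_\kappa(O)^{\frac12-\frac1p}\|f\|_p,\qquad j\ge1,\label{bk1}\\
\|\mathcal R(1-A_r)f\|_{L^2(O_j)}&\le b_j\,\mu_\kappa(O)^{\frac12-\frac1p}\|f\|_p,\qquad j\ge2,\label{bk2}
\end{align}
where $\sum_j2^{jN}b_j<\infty$. Then $\mathcal R$ is of weak type $(p,p)$.

Let $p<2$ lie in the stated range and let $q$ be the conjugate exponent. Then $q<\infty$, and $q<2N/(N-2)$ if $N>2$. Doubling and the Poincar\'e inequality \eqref{convex} imply the local Sobolev inequality with exponent $q$ on each chamber \cite{HK}. With \eqref{energy} this gives
\begin{equation}\label{sob}
\|f\|_{L^q(O)}\le C\mu_\kappa(O)^{\frac1q-\frac12}\big(\|f\|+r\|Xf\|\big),\qquad f\in W .
\end{equation}

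Let $\varphi$ be real, bounded, $G$-invariant and Lipschitz, with $|\nabla\varphi|\le a$. By \eqref{leib}, $e^\varphi Xe^{-\varphi}=X-(\nabla\varphi,0)$. So the forms of the operators $e^\varphi Le^{-\varphi}+Ca^2$ are uniformly sectorial, with real part at least $\frac\lambda2\|Xf\|^2$. Therefore
\[
\|e^\varphi e^{-tL}e^{-\varphi}\|+\sqrt t\,\|Xe^\varphi e^{-tL}e^{-\varphi}\|\le Ce^{Ca^2t},
\]
and the same holds for $L^*$. Combine the estimate for $L^*$ with \eqref{sob}, dualize, and use the semigroup property. For $f$ supported in $O$ and $\varphi=0$ on $O$, we get
\[
\|e^\varphi e^{-tL}f\|+\sqrt t\,\|e^\varphi Xe^{-tL}f\|\le Ce^{Ca^2t}\Big(1+\frac r{\sqrt t}\Big)\mu_\kappa(O)^{\frac12-\frac1p}\|f\|_p .
\]
For $j\ge2$, take $\varphi=a\min(d_G(\cdot,O),2^{j-1}r)$ and $a=c2^jr/t$ with $c$ small. This yields
\begin{equation}\label{gaff}
\|e^{-tL}f\|_{L^2(O_j)}+\sqrt t\,\|Xe^{-tL}f\|_{L^2(O_j)}\le Ce^{-c4^jr^2/t}\mu_\kappa(O)^{\frac12-\frac1p}\|f\|_p .
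\end{equation}

Let $\mathcal R=XL^{-1/2}$, which is bounded on $L^2$ by (i). Let $A_r=1-(1-e^{-r^2L})^n$ with an integer $n>N/2$. Then \eqref{bk1} holds with $b_j=Ce^{-c4^j}$; for $j=1$ take $\varphi=0$. Next,
\[
L^{-1/2}(1-A_r)f=\frac1{\sqrt\pi}\int_0^\infty\zeta(t)e^{-tL}f\,dt,\qquad \zeta(t)=\sum_{k=0}^n(-1)^k\binom nk\frac{\mathbf 1_{\{t>kr^2\}}}{\sqrt{t-kr^2}} .
\]
For $t>2nr^2$ we have $|\zeta(t)|\le Cr^{2n}t^{-n-1/2}$, and consequently
\[
\int_0^\infty|\zeta(t)|\,e^{-c4^jr^2/t}\,\frac{dt}{\sqrt t}\le C4^{-jn}.
\]
The operator $X^*$ preserves the class of test functions supported in the $G$-invariant interior of $O_j$. So on $O_j$ we may apply $X$ under the integral, and \eqref{gaff} gives \eqref{bk2} with $b_j=C4^{-jn}$. Thus $\mathcal R$ is of weak type $(p,p)$ for every such $p$, and interpolation completes the proof. \qed

\subsection{Boundary value problems}

Let $\mathbf A(x)$ be accretive of size $1+2d$. We split vectors as $F=(F_0,F')\in\C\oplus\C^{2d}$ and consider on $(0,\infty)\times\R^d$ the system
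\begin{equation}\label{sys}
\partial_t(\mathbf AF)_0=X^*(\mathbf AF)',\qquad\partial_tF'=XF_0 .
\end{equation}
This is the divergence form equation with coefficients $\mathbf A$, written for the gradient $F=(\partial_tU,XU)$. For $\mathbf A=I$ it reads $\partial_t^2U=HU$. By a \emph{solution} we mean a function $F\in C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$ that satisfies \eqref{sys}, has $F'(t)\in\overline{\Ran(X)}$, and tends to $0$ in $L^2$ as $t\to\infty$.

\begin{cor}\label{bvp}
Let $\mathbf A$ be Hermitian, or a sufficiently small $L^\infty$ perturbation of a Hermitian accretive matrix function.
\begin{itemize}
\item[(i)] (Neumann problem) For each $f\in L^2(\mu_\kappa)$ there is a unique solution with $(\mathbf AF)_0=f$ at $t=0$.
\item[(ii)] (Regularity problem) For each $f\in\overline{\Ran(X)}$ there is a unique solution with $F'=f$ at $t=0$.
\end{itemize}
In both cases $\sup_t\|F(t)\|\le C\|f\|$.
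\end{cor}

\begin{proof}
Given Theorem \ref{th1}, the argument is that of \cite{AAM2}. Put $\Phi=((\mathbf AF)_0,F')$ and define $B$ by $B\Phi=(F_0,(\mathbf AF)')$. Then $|\Phi|\approx|F|$ and $\re\ip{B\Phi}{\Phi}=\re\ip{\mathbf AF}{F}$, so $B$ is accretive. With $D$ from Proposition \ref{block}, the system becomes $\partial_t\Phi=DB\Phi$ in $\overline{\Ran(D)}=L^2\oplus\overline{\Ran(X)}$.

By Theorem \ref{th1}, the spectral projections of $DB$ for the left and right half-planes are bounded. Hence the solutions are exactly $\Phi(t)=e^{tDB}\Phi(0)$ with $\Phi(0)$ in the range $\mathcal H_{\mathbf A}$ of the left projection. We must show that $\Phi\mapsto\Phi_0$ and $\Phi\mapsto\Phi'$ are isomorphisms of $\mathcal H_{\mathbf A}$ onto $L^2$ and $\overline{\Ran(X)}$.

Let $\Sigma=\operatorname{diag}(1,-I)$, so that $\Sigma D=-D\Sigma$. If $\mathbf A$ is Hermitian, so is $\Sigma B$. Along a solution, with inner products in $L^2$,
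\[
\frac d{dt}\ip{\Sigma B\Phi}{\Phi}=2\re\ip{\Sigma B\Phi}{DB\Phi}=0 .
\]
Letting $t\to\infty$ shows that $\ip{\Sigma B\Phi}{\Phi}=0$. Thus on $\mathcal H_{\mathbf A}$,
\[
\re\ip{(B\Phi)_0}{\Phi_0}=\re\ip{(B\Phi)'}{\Phi'}=\tfrac12\re\ip{B\Phi}{\Phi}\ge c\|\Phi\|^2,
\]
and both maps are bounded below.

For $\mathbf A=I$ we have $\mathcal H_I=\{(g,-XH^{-1/2}g):g\in L^2\}$, and both maps are onto. By Theorem \ref{th1} the projections depend on $\mathbf A$ in a locally Lipschitz way. The method of continuity along $(1-s)I+s\mathbf A$ gives surjectivity for Hermitian $\mathbf A$, and invertibility persists under small perturbations.
\end{proof}

For instance, let $b$ be a real $G$-invariant Lipschitz function. The substitution $U(t,x)=u(t+b(x),x)$ transforms the equation $\partial_t^2u+\Delta_\kappa u=0$ on $\{t>b(x)\}$ into \eqref{sys} with a real symmetric $\mathbf A$. So Corollary \ref{bvp} contains a Dunkl version, for graph domains, of the $L^2$ solvability theorem of Jerison and Kenig \cite{JK}.

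\end{document}
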